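\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{xcolor}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue}
\usepackage[noabbrev,capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\card}[1]{|#1|}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\defn}[1]{\emph{\color{blue} #1}}

\title{Sparse locally highly connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamaszek, Adamaszek, Mnich and Schmidt conjectured that a connected, locally $k$-connected graph with $v$ vertices has at least $(k+1)v$ edges, up to an additive constant depending on~$k$. This would extend the Lower Bound Theorem from simplicial polytopes to graphs.
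We disprove the conjecture for every~$k \ge 7$.
When $k$ is large, it fails by a constant factor: we show that the least asymptotic number of edges per vertex lies between $0.653k$ and $0.928k$.
Both bounds are derived from estimates on edge cuts.
\end{abstract}

\maketitle

\section{Introduction}

All our graphs are finite and simple.
A graph is \defn{$k$-connected} if it has more than $k$ vertices and cannot be disconnected by deleting fewer than $k$ of them.
The \defn{link} of a vertex is the subgraph induced by its neighbors, and a graph is \defn{locally $k$-connected} if all its links are $k$-connected.
A partition $V_\circ \sqcup V_\bullet$ of the vertices into two nonempty parts defines an \defn{edge cut}, formed by the edges with one end in each part.
We refer to~\cite{BM08} for background, including the matching theorems of Hall and K\H{o}nig.

Polytopes provide many examples. For $d \ge 3$, Balinski's theorem~\cite{Bal61}, applied to vertex figures, shows that the graph of a simplicial $d$-polytope is locally $(d-1)$-connected.
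By the Lower Bound Theorem of Barnette~\cite{Bar73}, such a graph with $v$ vertices has at least $dv-\binom{d+1}{2}$ edges, and stacked polytopes attain this number.
Adamaszek, Adamaszek, Mnich and Schmidt proposed that local connectivity alone accounts for the leading term.

\begin{conjecture*}[\cite{AAMS16}]
For each~$k$ there is a constant~$C_k$ such that every connected, locally $k$-connected graph with $v$ vertices has at least $(k+1)v - C_k$ edges.
\end{conjecture*}

They proved the case~$k = 2$.
The conjecture also bears on flag spheres.
The graph of a flag $(n-1)$-sphere is locally $(2n-4)$-connected by a theorem of Athanasiadis~\cite{Ath11}, so the case $k = 2n-4$ would give, up to an additive constant, the bound of $(2n-3)v-2n(n-2)$ edges predicted by Gal~\cite{Gal05}.
Our first result is that the conjecture is false.

\begin{theorem*}
For all $k \ge 7$ and $t \ge 1$, there is a connected, locally $k$-connected graph with $v = k+1+7t$ vertices and only $(k+1)v - \binom{k+2}{2} - t$ edges.
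\end{theorem*}

In particular, local connectivity cannot explain Gal's bound for spheres of dimension five or more. Our graphs do not come from spheres, and they say nothing about that bound itself.

It remains to ask what the correct coefficient of~$v$ is.
Let~$\lambda(k)$ be the lower limit, as $v \to \infty$, of the least ratio of edges to vertices in a connected, locally $k$-connected graph with $v$ vertices.
The conjecture predicted $\lambda(k) = k+1$.
For large~$k$, we know of no earlier lower bound beyond the value $(k+1)/2$ given by the minimum degree.
We show that neither value is asymptotically correct.

\begin{theorem*}
We have
\[
\Big(1-\frac{\ln 2}{2}\Big)(k+1) \le \lambda(k) \le \frac{3(\sqrt5-1)}{4}\,k + O\big(\sqrt{k \ln k}\big).
\]
\end{theorem*}

The two constants are $0.6534\ldots$ and $0.9270\ldots$

Our starting point is the work of Pilaud, Pineda-Villavicencio and Ugon~\cite{PPU22} on edge cuts of simplicial polytopes.
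They subtract the edges inside the two parts from the total guaranteed by the Lower Bound Theorem, and combine this with a count of the triangles on each edge of the cut.
They obtain that, for $\card{V_\bullet} \ge d$ and $m = \min(d, \card{V_\circ})$, the cut has at least $m(2d+1-m)/2$ edges.
We run their argument in the opposite direction, from cuts to the total number of edges.
A single cut that is too small can be replicated until it violates the conjecture, while lower bounds on the cuts around the closed neighborhoods add up to a lower bound on the number of edges.
The part of their estimate that survives in our setting is the following.

\begin{theorem*}
Let $V_\circ \sqcup V_\bullet$ partition the vertices of a connected, locally $(d-1)$-connected graph, with $\card{V_\bullet} \ge d \ge 2$, and let $m = \min(d, \card{V_\circ})$.
Then the edge cut has at least $md(d+1)/(d+m)$ edges.
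As $d \to \infty$, this is asymptotically sharp whenever $m \ge (\sqrt5-1)d/2$.
\end{theorem*}

This agrees with the bound of~\cite{PPU22} for $m = 1$ and $m = d$, and is smaller in between.
The failure of the conjecture for large~$k$ comes from this gap.
A related phenomenon was found by Aubian, Bonamy, Bourneuf, Fontaine and Picasarri-Arrieta~\cite{ABBFP25}, who disproved for large parameters a conjecture of the same linear form on vertex cuts of small chromatic number.

We also show that the conjecture is true for regular graphs.
We do not decide it for $3 \le k \le 6$, and we do not determine the asymptotics of~$\lambda(k)$ beyond the bounds above.

\section{A counterexample with fifteen vertices}
\label{sec:counterexample}

From now on we write $d = k+1 \ge 2$, so that $d$ plays the role of the dimension.
For a partition $V_\circ \sqcup V_\bullet$ of the vertices of a graph, we follow the notation of~\cite{PPU22}: the parts have $v_\circ$ and $v_\bullet$ vertices, they span $e_\circ$ and $e_\bullet$ edges, and the cut has $e_{\circ\bullet}$ edges.

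We first reduce the problem to finding one small cut, by the standard device of gluing copies along a clique.

\begin{lemma}
\label{lem:gluing}
Let $G$ be connected and locally $(d-1)$-connected, and suppose that $V_\bullet$ is a clique with $d$ vertices.
For every $t \ge 1$, there is a connected, locally $(d-1)$-connected graph with $v = d + t v_\circ$ vertices and
\[
dv - \tbinom{d+1}{2} - t(d v_\circ - e_\circ - e_{\circ\bullet})
\]
edges. In particular, $\lambda(d-1) \le (e_\circ + e_{\circ\bullet})/v_\circ$.
\end{lemma}

\begin{proof}
Take $t$ copies of~$G$ and identify their cliques~$V_\bullet$.
The resulting graph is connected and has $\binom{d}{2} + t(e_\circ + e_{\circ\bullet})$ edges, which is the stated number.
Links of vertices outside~$V_\bullet$ are unchanged.
The link of $w \in V_\bullet$ is a union of $t$ graphs that are $(d-1)$-connected and share the $d-1$ vertices of $V_\bullet \ssm \{w\}$.
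After deleting at most $d-2$ vertices, each of these graphs is still connected and they still share a vertex.
\end{proof}

It therefore suffices to find such a graph with $e_\circ + e_{\circ\bullet} < d v_\circ$.
Our examples are dense, so we describe their complements.
For a graph~$F$, let $F(w)$ be the set of neighbors of~$w$ in~$F$.
A \defn{biclique} of~$F$ is a pair $(A,B)$ of disjoint sets with $1 \le \card{A} \le \card{B}$ and all edges between $A$ and $B$ present in~$F$.
It \defn{avoids}~$w$ if $A \cup B$ is disjoint from $F(w) \cup \{w\}$.
In that case, any $u \in A$ is distinct from~$w$ and not adjacent to it, and $B \subseteq F(u) \ssm F(w)$, so that
\begin{equation}
\label{eq:biclique}
\card{F(w)} + \card{B} \le \card{F(u) \cup F(w)}.
\end{equation}

\begin{lemma}
\label{lem:complement}
Let $F$ be a graph on $V_\circ \sqcup V_\bullet$, where $v_\circ = m \le d = v_\bullet$, with no edge inside~$V_\bullet$ and with all degrees less than~$m$.
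Suppose that
\[
\card{F(w)} + \card{A} + \card{B} \le m
\]
whenever a biclique $(A,B)$ avoids a vertex~$w$.
Then the complement~$G$ of~$F$ is connected and locally $(d-1)$-connected.
\end{lemma}

\begin{proof}
The set $V_\bullet$ is a clique of~$G$, and every other vertex has a neighbor in it because the degrees in~$F$ are less than~$d$. Thus $G$ is connected.
The link of~$w$ in~$G$ has $d+m-1-\card{F(w)} \ge d$ vertices.
If deleting a set~$S$ disconnects this link, the remaining vertices split into two nonempty sets $A$ and $B$ with no edge of~$G$ between them.
These form a biclique of~$F$ avoiding~$w$, whence
\[
\card{S} = d+m-1-\card{F(w)} - \card{A} - \card{B} \ge d-1. \qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:example}
For every $d \ge 8$, there is a connected, locally $(d-1)$-connected graph in which $V_\bullet$ is a clique with $d$ vertices, $v_\circ = 7$, and $e_\circ + e_{\circ\bullet} = 7d-1$.
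\end{proposition}

\begin{proof}
Let $V_\circ = \{a, b, y_1, \dots, y_5\}$ and $V_\bullet = \{1, \dots, d\}$.
Let $F$ consist of the edge~$ab$ and of $21$ edges between $V_\circ$ and $V_\bullet$, given by the following table.
\[
\begin{array}{c|ccccccc}
w & a & b & y_1 & y_2 & y_3 & y_4 & y_5 \\
\hline
F(w) \cap V_\bullet & 1,2,3 & 4,5,6 & 1,4,7 & 2,5,7 & 3,4,8 & 1,5,8 & 2,3,6
\end{array}
\]
The vertices $a$ and $b$ have degree~$4$, the vertices $y_1, \dots, y_5$ and $1, \dots, 5$ have degree~$3$, and all others have degree at most~$2$.
We check the condition of \cref{lem:complement} with $m = 7$, for a biclique $(A,B)$ avoiding~$w$.

\medskip
\paragraph{\bf Case 1: $\card{A} = 1$}
By~\eqref{eq:biclique}, it is enough to see that $\card{F(u) \cup F(w)} \le 6$ for distinct nonadjacent vertices $u$ and~$w$.
As $a$ and $b$ are adjacent, this is immediate unless one of the two vertices is $a$ or $b$ and the other has degree~$3$.
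In that situation they have a common neighbor:
\begin{itemize}
\item each $y_i$ has a neighbor in $\{1,2,3\}$ and a neighbor in $\{4,5,6\}$,
\item the vertices $4$ and $5$ share the neighbor~$b$ with~$a$,
\item the vertices $1$, $2$ and $3$ share the neighbor~$a$ with~$b$.
\end{itemize}

\medskip
\paragraph{\bf Case 2: $\card{A} \ge 2$}
Every cycle through the edge~$ab$ is odd, so a $4$-cycle of~$F$ arises from two columns of the table with two common entries.
The only such columns are those of $a$ and~$y_5$.
Hence $F$ has a single $4$-cycle, and $A \cup B = \{a, y_5, 2, 3\}$.
Since the biclique contains~$a$ and avoids~$w$, we have $w \notin \{a,b\}$.
Thus $\card{F(w)} + \card{A} + \card{B} \le 3+4 = 7$.

\medskip
The complement of~$F$ is therefore connected and locally $(d-1)$-connected, and it satisfies $e_\circ + e_{\circ\bullet} = \binom{7}{2} + 7d - 22 = 7d-1$.
\end{proof}

For $d = 8$, this graph has $15$ vertices and $83$ edges, one fewer than a stacked $8$-polytope with as many vertices.
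Applying \cref{lem:gluing} gives the first theorem of the introduction.

\begin{corollary}
For all $d \ge 8$ and $t \ge 1$, there is a connected, locally $(d-1)$-connected graph with $v = d+7t$ vertices and $dv - \binom{d+1}{2} - t$ edges.
Hence $\lambda(k) \le k + 6/7$ for every $k \ge 7$, and the conjecture fails for all these~$k$.
\end{corollary}

\section{Locally highly connected graphs}
\label{sec:general}

Until \cref{subsec:construction}, we fix a connected, locally $(d-1)$-connected graph~$G$ with $v$ vertices and $e$ edges.
Given a partition $V_\circ \sqcup V_\bullet$, we write $c(w)$ for the number of edges of the cut incident to~$w$.
Thus the values~$c(w)$ add up to~$e_{\circ\bullet}$ on each of the two parts.
Our main goal is the following bound.

\begin{theorem}
\label{thm:edges}
We have $e \ge \big(1-\frac{\ln 2}{2}\big)\, dv - (1-\ln 2)\, d^2$.
\end{theorem}

\subsection{Three preliminary lemmas}

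The first lemma is due to Chartrand and Pippert~\cite{CP74}, and we recall its proof.

\begin{lemma}
\label{lem:connected}
The graph~$G$ is $d$-connected.
\end{lemma}

\begin{proof}
Each link has at least $d$ vertices, so $v > d$.
Let $S$ be an inclusion-minimal set whose deletion disconnects~$G$, and let $w \in S$.
By minimality, $w$ has a neighbor in every component of $G-S$.
Deleting $S \ssm \{w\}$ thus disconnects the link of~$w$, and $\card{S} - 1 \ge d-1$.
\end{proof}

\begin{lemma}
\label{lem:matching}
If $v_\circ \ge d$ and $v_\bullet \ge d$, then the cut contains a matching with $d$ edges.
\end{lemma}

\begin{proof}
Otherwise, K\H{o}nig's theorem gives fewer than $d$ vertices covering all edges of the cut.
Deleting them leaves a vertex in each part, and so disconnects~$G$. This contradicts \cref{lem:connected}.
\end{proof}

The last lemma is~\cite[Lemma~9]{PPU22}. It is stated there for simplicial polytopes, but the same count applies here.

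\begin{lemma}
\label{lem:triangles}
Every edge $yz$ of the cut satisfies $c(y) + c(z) \ge d+1$.
\end{lemma}

\begin{proof}
The vertex $z$ has degree at least $d-1$ in the link of~$y$, so $y$ and $z$ have at least $d-1$ common neighbors.
Each of them contributes $1$ to $c(y) + c(z)$, and the edge~$yz$ contributes~$2$.
\end{proof}

\subsection{Edge cuts}

We now sum \cref{lem:triangles} over well spread families of edges.

\begin{theorem}
\label{thm:cuts}
If $v_\bullet \ge d$ and $m = \min(d, v_\circ)$, then $e_{\circ\bullet} \ge md(d+1)/(d+m)$.
\end{theorem}

\begin{proof}
We look for a multiset of $md$ edges of the cut that uses each vertex of~$V_\circ$ at most $d$ times and each vertex of~$V_\bullet$ at most $m$ times.
Summing \cref{lem:triangles} over it then yields $md(d+1) \le d\, e_{\circ\bullet} + m\, e_{\circ\bullet}$.

If $v_\circ \ge d$, take $d$ copies of the matching of \cref{lem:matching}.

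If $v_\circ = m < d$, consider a nonempty set $X \subseteq V_\circ$ and its set~$Y$ of neighbors in~$V_\bullet$.
Either $Y = V_\bullet$, or deleting $Y \cup (V_\circ \ssm X)$ disconnects~$G$.
In both cases $\card{Y} \ge d-m+\card{X}$, by $v_\bullet \ge d$ or by \cref{lem:connected}. Therefore
\[
m\card{Y} - d\card{X} \ge (d-m)(m-\card{X}) \ge 0.
\]
This is Hall's condition for the bipartite graph of the cut, with each vertex of~$V_\circ$ replaced by $d$ copies and each vertex of~$V_\bullet$ by $m$ copies.
A matching covering all the copies of the vertices of~$V_\circ$ gives the desired multiset.
\end{proof}

To count all the edges of~$G$, we also need to know that a cut is not concentrated on a few vertices.
The next statement compares the values~$c(w)$ with the sequence $1, \dots, d$, which is the one occurring in the stacked polytope of~\cite[Lemma~13]{PPU22} with $2d$ vertices.

\begin{proposition}
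\label{prop:spread}
If $v_\circ \ge d$ and $v_\bullet \ge d$, then for every integer $\theta \ge 1$,
\[
\sum_{w \in V_\circ} \min(c(w), \theta) \ge \sum_{j=1}^d \min(j, \theta).
\]
\end{proposition}

\begin{proof}
Let $Y$ be the set of vertices $w \in V_\circ$ with $c(w) < \theta$, let $h = \card{V_\circ \ssm Y}$, and let $E = \sum_{y \in Y} c(y)$.
The left-hand side equals $h\theta + E$, so we may assume that $h < d$.

By \cref{lem:matching}, there is a matching of $d-h$ edges $yz$ with $y \in Y$ and $z \in V_\bullet$.
For each of them, let $c_Y(z)$ be the number of neighbors of~$z$ in~$Y$.
Since $c_Y(z) \ge c(z) - h$, \cref{lem:triangles} gives $c(y) + c_Y(z) \ge d+1-h$.
Along the matching, the values $c(y)$ add up to at most~$E$, and so do the values~$c_Y(z)$.
Hence $2E \ge (d-h)(d-h+1)$, and
\[
h\theta + E \ge h\theta + \sum_{j=1}^{d-h} j \ge \sum_{j=1}^d \min(j, \theta). \qedhere
\]
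\end{proof}

\begin{corollary}
\label{coro:spread}
If $v_\circ \ge d$ and $v_\bullet \ge d$, then
\[
\sum_{w \in V_\circ} \frac{c(w)}{d + c(w)} \ge (1-\ln 2)\, d.
\]
\end{corollary}

\begin{proof}
Let $\psi(j) = j/(d+j)$.
The increments $\Delta_\theta = \psi(\theta) - \psi(\theta-1)$ decrease to~$0$, and for every integer $j \ge 0$,
\[
\psi(j) = \sum_{\theta \ge 1} (\Delta_\theta - \Delta_{\theta+1}) \min(j, \theta).
\]
Indeed, both sides vanish at $j = 0$ and have the same increments.
The coefficients being nonnegative, \cref{prop:spread} implies that
\[
\sum_{w \in V_\circ} \psi(c(w)) \ge \sum_{j=1}^d \psi(j) = d - d \sum_{j=1}^d \frac{1}{d+j} \ge d - d \ln 2. \qedhere
\]
\end{proof}

\subsection{Number of edges}

We apply \cref{coro:spread} to closed neighborhoods.

\begin{proof}[Proof of \cref{thm:edges}]
The claim can be rewritten as
\begin{equation}
\label{eq:goal}
2e - dv \ge (1-\ln 2)\, d\, (v-2d).
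\end{equation}
The left-hand side is the sum of the nonnegative numbers $\deg(y) - d$ over all vertices~$y$, so we may assume that $v \ge 2d$.
Call a vertex \defn{heavy} if its degree is at least $v-d$.
Each heavy vertex contributes at least $v-2d$ to this sum, which proves~\eqref{eq:goal} if there are at least $d$ heavy vertices.
We thus assume that there are fewer.

Let $w$ be a vertex that is not heavy, let $N(w)$ be its set of neighbors, and take $V_\circ = N(w) \cup \{w\}$.
Both parts have at least $d$ vertices, and $c(w) = 0$.
A vertex $y \in N(w)$ is adjacent to~$w$, to at least $d-1$ vertices of the link of~$w$, and to $c(y)$ vertices of~$V_\bullet$.
Hence $c(y) \le \deg(y) - d$.
Since $j/(d+j)$ increases with~$j$, \cref{coro:spread} gives
\[
\sum_{y \in N(w)} \frac{\deg(y) - d}{\deg(y)} \ge (1-\ln 2)\, d.
\]
We add these inequalities over the more than $v-d$ vertices~$w$ that are not heavy.
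Each vertex~$y$ appears at most $\deg(y)$ times on the left, so that
\[
2e - dv = \sum_y \big(\deg(y) - d\big) \ge (1-\ln 2)\, d\, (v-d),
\]
and~\eqref{eq:goal} follows.
\end{proof}

\subsection{Regular graphs}

The graphs of \cref{lem:gluing} have vertices of unbounded degree.
We show here that some irregularity is needed in any counterexample.
The argument is in the spirit of Terwilliger's diameter bound for distance-regular graphs~\cite{Ter85}.

\begin{proposition}
\label{prop:diameter}
If all degrees in~$G$ are less than~$2d$, then $G$ has diameter at most~$d$.
\end{proposition}

\begin{proof}
Let $w_0, \dots, w_\ell$ be a shortest path with $\ell \ge 2$, and let $L_i$ be the set of vertices at distance~$i$ from~$w_0$.
Let $a_i$ and $b_i$ be the numbers of neighbors of~$w_i$ in $L_{i-1}$ and in~$L_{i+1}$.
Consider an index $1 \le i < \ell$.
The neighbors of~$w_i$ in~$L_i$ separate $w_{i-1}$ from $w_{i+1}$ in the link of~$w_i$, so there are at least $d-1$ of them, and $a_i + b_i \le d$.
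On the other hand, \cref{lem:triangles} for $V_\circ = L_0 \cup \dots \cup L_i$ gives $b_i + a_{i+1} \ge d+1$.
Hence $a_{i+1} > a_i$.
As $a_1 = 1$, we conclude that $\ell \le a_{\ell-1} + b_{\ell-1} \le d$.
\end{proof}

\begin{corollary}
For every~$k$, the conjecture holds for regular graphs.
\end{corollary}

\begin{proof}
If the degree is at least $2d$, then $e \ge dv$.
Otherwise, the degree and the diameter are bounded in terms of~$d$, and so is~$v$.
\end{proof}

\subsection{A construction of small edge cuts}
\label{subsec:construction}

It remains to prove that \cref{thm:cuts} is asymptotically sharp in the announced range, and to bound~$\lambda(k)$ from above.
Stacked polytopes satisfy \cref{lem:triangles} with very uneven values~$c(w)$.
We save edges by making these values nearly constant on each part.
Let $\varphi = (1+\sqrt5)/2$, so that $1/\varphi = (\sqrt5-1)/2$.

\begin{proposition}
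\label{prop:random}
For all large enough~$d$ and all integers $m$ with $d/\varphi \le m \le d$, there is a connected, locally $(d-1)$-connected graph in which $V_\circ$ and $V_\bullet$ are cliques with $m$ and $d$ vertices, and
\[
e_{\circ\bullet} \le m \Big( \frac{d^2}{d+m} + 5\sqrt{d \ln d} \Big).
\]
\end{proposition}

\begin{proof}
Set
\[
\tau = \sqrt{2d \ln d}, \qquad s = \lceil 2\log_2 d \rceil + 1, \qquad p_0 = \frac{m}{d+m}, \qquad p = p_0 - \frac{2\tau+s}{d}.
\]
As $1/3 < p_0 \le 1/2$, we have $0 < p < 1/2$ for large~$d$.
Let $F$ be the random bipartite graph between $V_\circ$ and $V_\bullet$ in which each edge is present independently with probability~$p$.

Consider the degrees $\card{F(w)}$, and the numbers $\card{F(u) \cup F(w)}$ for distinct $u$ and $w$ in the same part.
These are at most $2d^2$ binomial variables, each with at most $d$ trials.
By Hoeffding's inequality~\cite{Hoe63}, each of them differs from its mean by more than~$\tau$ with probability at most $2\exp(-2\tau^2/d) = 2d^{-4}$.
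Moreover, the expected number of copies of $K_{s,s}$ in~$F$ is at most $d^{2s}2^{-s^2} \le 2^{-s}$.
We can therefore fix a graph~$F$ with no~$K_{s,s}$ in which all these variables are within~$\tau$ of their means.

We claim that, for all distinct vertices $u$ and~$w$,
\begin{equation}
\label{eq:union}
\card{F(u) \cup F(w)} \le m-s.
\end{equation}
If they lie in different parts, the left-hand side is at most $p(d+m) + 2\tau \le m-s$.
If they lie in the same part, it is at most $d(2p-p^2) + \tau$.
The function $2x-x^2$ has slope at least~$1$ on $[0,1/2]$, so
\[
d(2p-p^2) + \tau \le d(2p_0-p_0^2) - s = m \cdot \frac{d(2d+m)}{(d+m)^2} - s.
\]
The last fraction is at most~$1$ exactly when $d^2 \le dm + m^2$, that is, when $m \ge d/\varphi$.
This proves~\eqref{eq:union}.

In particular, all degrees in~$F$ are less than~$m$.
If a biclique $(A,B)$ avoids~$w$, then $\card{A} < s$, and \eqref{eq:biclique} and~\eqref{eq:union} give $\card{F(w)} + \card{A} + \card{B} \le m$.
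By \cref{lem:complement}, the complement of~$F$ is connected and locally $(d-1)$-connected.
Finally, each vertex of~$V_\circ$ has degree at least $pd - \tau$ in~$F$, so it is incident to at most
\[
d - pd + \tau = \frac{d^2}{d+m} + 3\tau + s
\]
edges of the cut, and $3\tau + s \le 5\sqrt{d \ln d}$ for large~$d$.
\end{proof}

\begin{corollary}
\label{coro:upper}
We have $\lambda(k) \le \frac{3(\sqrt5-1)}{4}\,k + O\big(\sqrt{k \ln k}\big)$.
\end{corollary}

\begin{proof}
Apply \cref{lem:gluing} to the graph of \cref{prop:random} with $m = \lceil d/\varphi \rceil$.
Since $e_\circ = \binom{m}{2}$ and $1 + 1/\varphi = \varphi$, we obtain
\[
\lambda(d-1) \le \frac{m-1}{2} + \frac{d^2}{d+m} + 5\sqrt{d \ln d} \le \frac{d}{2\varphi} + \frac{d}{\varphi} + 5\sqrt{d \ln d}. \qedhere
\]
\end{proof}

The second theorem of the introduction follows from \cref{thm:edges,coro:upper}, and the third from \cref{thm:cuts,prop:random}.

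\end{document}
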